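\documentclass[12pt,reqno,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cR}{\mathcal R}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\wh}{\widehat}
\newcommand{\rms}[1]{\|#1\|_{\mathbb P}}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Random isometries and self-similar measures]
{Short proofs for random Euclidean isometries and self-similar measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short, self-contained proofs of three theorems of Lindenstrauss and Varj\'u
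on random maps whose rotation parts have spectral gap:
a norm estimate that is uniform in the frequency,
a local limit theorem down to exponentially small scales,
and the smoothness of self-similar measures.
The main step simplifies an argument of Boutonnet and Ioana.
It treats all frequencies at once, by comparing one step of the walk with a fixed
number of steps through the triangle inequality.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Random walks in Euclidean space}

Let $d\ge3$, and let $X,X_1,X_2,\ldots$ be independent orientation preserving
isometries of $\R^d$ with a common law.
The walk started at $x_0\in\R^d$ is $Y_l=X_l\cdots X_1(x_0)$.
The rotation part $\theta(X)\in\SO(d)$ determines the averaging operator
\begin{equation}\label{eq:T}
TF(k)=\E[F(\theta(X)^{-1}k)],\qquad F\in L^2(\SO(d)).
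\end{equation}
Write $\|\cdot\|_0$ for the operator norm on functions of mean zero.
The operator $T$ has \emph{spectral gap} if $\|T^l\|_0<1$ for some $l$.

Our first goal is a simple proof of the following local limit theorem.

\begin{thm}[{Lindenstrauss and Varj\'u \cite[Theorem 1.1]{LV}}]\label{thm:RW}
Assume that $T$ has spectral gap, that $\E[|Y_1|^\alpha]<\infty$ for some
$2<\alpha\le4$, and that no point is almost surely fixed by $X$.
Then there are $y_0\in\R^d$, $c>0$ and a centered Gaussian vector $Z$ with scalar
covariance matrix such that
\begin{align*}
\E[f(Y_l)]=\E[f(\sqrt l Z+y_0)]
&+O\big(l^{-\frac{d+\alpha-2}{2}}+|x_0|^2l^{-\frac{d+2}{2}}\big)\|f\|_1\\
&+O(e^{-cl})\|f\|_{W^{2,(d+1)/2}}
\end{align*}
for all $l\ge1$ and $f\in C_c^\infty(\R^d)$.
The law of $X$ alone determines $y_0$, $c$, $Z$ and the implied constants.
\end{thm}

Here $\|f\|_{W^{2,(d+1)/2}}^2=\int|\wh f(\xi)|^2(1+|\xi|)^{d+1}\,d\xi$.

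Varj\'u \cite{Var} had earlier proved a local limit theorem with a weaker error term
and no spectral gap assumption.
The gap is known for dense subgroups generated by matrices with algebraic entries;
see \cite{BG} for $\SO(3)$ and \cite{BS} for compact simple Lie groups.
The planar problem was studied by Kazhdan \cite{Kaz} and Guivarc'h \cite{Gui},
and recently by Drogin and Hern\'andez \cite{DH}.

\subsection{Self-similar measures}

Let $\eta$ be a finitely supported probability measure on maps
$\kappa(x)=\lambda(\kappa)\theta(\kappa)x+v(\kappa)$, where $0<\lambda(\kappa)<1$ and
$\theta(\kappa)\in\SO(d)$.
Its self-similar measure is the unique probability measure $\nu$ with
$\nu=\int\kappa_*\nu\,d\eta(\kappa)$.
Define $T$ by \eqref{eq:T}, now with $X$ of law $\eta$.

\begin{thm}[{Lindenstrauss and Varj\'u \cite[Theorem 1.3]{LV}}]\label{thm:SS}
Assume that the maps in $\supp\eta$ have no common fixed point, that each has
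probability at least $p>0$, and that $\|T^{l_0}\|_0\le1/4$.
For every integer $n\ge0$ there is $\bar\lambda=\bar\lambda(d,n,l_0,p)<1$ such that
$\nu$ has a density of class $C^n$ if all the contraction ratios exceed $\bar\lambda$.
\end{thm}

Other criteria for absolute continuity in this setting have since been found by
Kittle and Kogler \cite{KK} and by Algom, Rodriguez Hertz and Wang \cite{ARW}.

\subsection{Ideas of the proofs}

One step of the walk acts on Fourier transforms, restricted to the sphere of radius $r$,
by an operator $S_r$.
Conze and Guivarc'h \cite{CG} obtained a gap for each $S_r$, $r>0$.
Both theorems need a gap that is uniform as $r\to\infty$.
This is the main technical result of \cite{LV}, proved there by the Bourgain--Gamburd method.

The simplest earlier proof that we know of is due to Boutonnet and Ioana
\cite[Section 3]{BI}.
It applies to symmetric laws and has three parts.
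First, the law is truncated and replaced by a convolution power.
Second, the norm at small frequencies is estimated by perturbing around $r=0$,
as in \cite[Lemma 3.6]{LV}.
Third, norms at different frequencies are compared, by adapting
\cite[Lemmas 3.3 and 3.4]{LV}.

We keep two devices from the third part.
One is the replacement of an almost invariant function by a function $u$ of modulus one,
from \cite{LV}.
The other is the key idea of \cite{BI}: to multiply two rotated copies of $u$ on $\SO(d)$.
We do not need the perturbation argument, the comparison of norms or the reductions.
They are replaced by the following observation.
If an isometry $g$ almost fixes $u$, then the size of its \emph{translation} part is
approximately the distance by which its \emph{rotation} part moves the product.
After $m$ steps of the walk, the first quantity has grown by a factor $\sqrt m$.
The spectral gap allows the second to grow only by a bounded factor.
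So $u$ cannot be almost invariant.
This is an instance of the familiar principle that sums of a coboundary have bounded variance.

Constant phases cancel in the product.
The argument therefore bounds $|\langle S_r\f,\f\rangle|$ for the original law,
whether or not it is symmetric, and this controls the powers of $S_r$.

The two applications also become shorter.
For Theorem \ref{thm:RW}, the low frequency expansion is quoted in \cite{LV} from
\cite[Proposition 19]{Var}; we derive what is needed from the uniform bound by telescoping.
For Theorem \ref{thm:SS}, Schur's orthogonality relations replace the theorem of
Ab\'ert \cite{Abe} used in \cite{LV}, and no lower bounds on translation parts are required.

\subsection{Organization of the paper}

Section \ref{sec:notation} defines $S_r$ and states the uniform bound,
and Section \ref{sec:gap} proves it.
Theorem \ref{thm:RW} is proved in Section \ref{sec:RW}, and Theorem \ref{thm:SS} in
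Section \ref{sec:SS}.
No result from the papers cited above is assumed.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Notation}\label{sec:notation}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We write isometries as $g(x)=\theta(g)x+v(g)$ and put $W_l=X_l\cdots X_1$.
The spaces $\SO(d)$ and $S^{d-1}$ carry their invariant probability measures.
On either of them, $\int F$ is the mean of $F$, and $\cR(k)F=F(k^{-1}\,\cdot)$ for $k\in\SO(d)$.
For a real random variable $U$, put $\rms U=\E[U^2]^{1/2}$.

By the Peter--Weyl theorem, every nontrivial irreducible representation of $\SO(d)$
occurs among the functions of mean zero.
Hence every unitary representation $\pi$ of $\SO(d)$ satisfies
\begin{equation}\label{eq:PW}
\Big\|\E[\pi(\theta(W_l))]-\int\pi(k)\,dk\Big\|\le\|T^l\|_0 .
\end{equation}

Suppose that $T$ has spectral gap, and fix an integer $A\ge\sum_{j\ge0}\|T^j\|_0$.
The identity $F-\int F=\sum_{j\ge0}T^j(F-TF)$ gives the Poincar\'e inequality
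\begin{equation}\label{eq:Poincare}
\Big\|F-\int F\Big\|_2\le A\,\E\big[\|\cR(\theta(X))F-F\|_2^2\big]^{1/2}.
\end{equation}
It also holds on $S^{d-1}$, since functions on the sphere lift to $\SO(d)$.

Our Fourier transform is $\wh\nu(\xi)=\int e^{i\langle\xi,x\rangle}\,d\nu(x)$.
The normalization in \cite{LV} is different, which affects only constants.
For $r\ge0$, define a unitary representation and its average on $L^2(S^{d-1})$ by
\[
\rho_r(g)\f(\xi)=e^{ir\langle\xi,v(g)\rangle}\f(\theta(g)^{-1}\xi),
\qquad S_r=\E[\rho_r(X)].
\]

Suppose in addition that $\E[|v(X)|^2]<\infty$ and that no point is almost surely fixed.
By \eqref{eq:PW}, the matrix $\E[\theta(X)]$ has spectral radius less than $1$,
so there is a unique $y_0$ with $\E[X(y_0)]=y_0$.
After moving the origin to $y_0$ and changing the unit of length, we have
\begin{equation}\label{eq:normal}
\E[v(X)]=0,\qquad \E[|v(X)|^2]=1.
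\end{equation}
The first change conjugates each $S_r$ by a unitary operator, and the second rescales $r$.

\begin{thm}\label{thm:gap}
Assume that $T$ has spectral gap and that \eqref{eq:normal} holds.
Then there is $s_0>0$ such that
\[
|\langle S_r\f,\f\rangle|\le1-\frac{\min\{r,s_0\}^2}{10^5A^4d}
\]
for all $r\ge0$ and all unit vectors $\f\in L^2(S^{d-1})$.
If $M=\E[|v(X)|^3]$ is finite, one can take $s_0=(256A^4M)^{-1}$.
\end{thm}

If the law of $X$ is symmetric and $\|T\|_0\le1/2$, then $S_r$ is selfadjoint and we may
take $A=2$.
We obtain
\[
\|S_r\|\le1-c\min\{r^2,M^{-2}\}
\]
with $c$ depending only on $d$.
This contains \cite[Theorem 2.1]{LV}, including its dependence on $M$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The spectral gap estimate}\label{sec:gap}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we prove Theorem \ref{thm:gap}.
We measure the translation part of an isometry by
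\[
\tau_s(g)=\Big(\int_{S^{d-1}}|e^{is\langle\xi,v(g)\rangle}-1|^2\,d\xi\Big)^{1/2},
\]
and we put $m=16A^2$.
The first lemma says that $\tau_s$ grows along the walk.

\begin{lem}\label{lem:growth}
There is $s_0>0$ such that, for $0<s\le s_0$,
\[
\rms{\tau_s(X)}\le s/\sqrt d\qquad\text{and}\qquad\rms{\tau_s(W_m)}\ge3As/\sqrt d .
\]
If $M<\infty$, one can take $s_0=(m^2M)^{-1}$.
\end{lem}

\begin{proof}
We have $t^2(1-|t|/3)\le|e^{it}-1|^2\le t^2$ and $\int\langle\xi,v\rangle^2\,d\xi=|v|^2/d$. Thus
\[
|v(g)|^2-\frac s3|v(g)|^3\le\frac d{s^2}\,\tau_s(g)^2\le|v(g)|^2 ,
\]
which gives the first bound.
Since $v(gX)=v(g)+\theta(g)v(X)$, induction and \eqref{eq:normal} give $\E[|v(W_m)|^2]=m$.
By dominated convergence, $(d/s^2)\,\E[\tau_s(W_m)^2]$ tends to $m>9A^2$ as $s\to0$.
If $M<\infty$, then $\E[|v(W_m)|^3]\le m^3M$ by Minkowski's inequality.
For $s\le(m^2M)^{-1}$, the same quantity is then at least $2m/3>9A^2$.
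\end{proof}

The second lemma says that an almost invariant function of modulus one prevents this growth.

\begin{lem}\label{lem:key}
Let $0<s\le r$, let $u\in L^2(S^{d-1})$ satisfy $|u|\equiv1$, and put
\[
D(g)=\min_{|z|=1}\|\rho_r(g)u-zu\|_2 .
\]
Then every isometry $g$ satisfies
\[
\tau_s(g)\le2A\rms{\tau_s(X)}+4A\rms{D(X)}+2D(g).
\]
\end{lem}

\begin{proof}
Choose unit vectors $a,b\in\R^d$ with $r|a-b|=s$, and let
\[
F(k)=u(ka)\overline{u(kb)},\qquad k\in\SO(d).
\]
Replacing $u$ by $zu$ with $|z|=1$ does not change $F$.
Replacing $u$ by $\rho_r(g)u$ changes $F$ into $\chi\cdot\cR(\theta(g))F$, where
$\chi(k)=e^{ir\langle k(a-b),v(g)\rangle}$.
All the factors have modulus one, and $ka$ and $kb$ are each uniformly distributed on the sphere.
Hence
\[
\|\chi\cdot\cR(\theta(g))F-F\|_2\le2D(g).
\]
Also $\|\chi\cdot\cR(\theta(g))F-\cR(\theta(g))F\|_2=\|\chi-1\|_2=\tau_s(g)$.
By the triangle inequality,
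\begin{equation}\label{eq:key}
\Big|\,\tau_s(g)-\|\cR(\theta(g))F-F\|_2\Big|\le2D(g).
\end{equation}
Using \eqref{eq:Poincare}, and then \eqref{eq:key} with $X$ in place of $g$, we get
\[
\|\cR(\theta(g))F-F\|_2\le2\Big\|F-\int F\Big\|_2\le2A\big(\rms{\tau_s(X)}+2\rms{D(X)}\big).
\]
Substituting this in \eqref{eq:key} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
We may assume $r>0$.
Write $|\langle S_r\f,\f\rangle|=1-\e^2/2$ with $\e\ge0$.
For a suitable $z$ of modulus one,
\[
\E\big[\|\rho_r(X)\f-z\f\|_2^2\big]=\e^2 .
\]
Since $|\rho_r(g)\f|=\cR(\theta(g))|\f|$, inequality \eqref{eq:Poincare} shows that $|\f|$ is
within $A\e$ of its mean in $L^2$.
That mean is then within $A\e$ of $\|\f\|_2=1$.
Write $\f=|\f|u$ with $|u|\equiv1$.
Then $\|\f-u\|_2=\||\f|-1\|_2\le2A\e$, so
\[
\rms{D(X)}\le\e+4A\e\le5A\e .
\]
As $\rho_r$ is unitary, $D(gh)\le D(g)+D(h)$, and therefore $\rms{D(W_m)}\le5mA\e$.

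Take $s=\min\{r,s_0\}$ and $g=W_m$ in Lemma \ref{lem:key}.
Together with Lemma \ref{lem:growth}, this gives
\[
\frac{3As}{\sqrt d}\le\frac{2As}{\sqrt d}+(4A+2m)\,5A\e\le\frac{2As}{\sqrt d}+180A^3\e .
\]
Thus $\e\ge s/(180A^2\sqrt d)$, and the theorem follows.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Random walks}\label{sec:RW}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now prove Theorem \ref{thm:RW}.
In this section, $c$ and $C$ are positive constants that depend only on the law of $X$
and may change from line to line.
We assume \eqref{eq:normal}, so that $y_0=0$.
This is harmless: the change of coordinates alters $1+|x_0|^2$ and the norms of $f$ by
bounded factors, and $l^{-(d+2)/2}\le l^{-(d+\alpha-2)/2}$.
The moment assumption says that $\E[|v(X)|^\alpha]<\infty$.

Let $Z$ have covariance matrix $d^{-1}\mathrm{Id}$, and put
$\psi_r(\xi)=e^{ir\langle\xi,x_0\rangle}$ and $\gamma_r=e^{-r^2/(2d)}$.
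For $\xi\in S^{d-1}$, the characteristic functions of $Y_l$ and $\sqrt lZ$ at $r\xi$ are
$S_r^l\psi_r(\xi)$ and $\gamma_r^l$.

\begin{prp}\label{prp:Fourier}
For $r\ge1$ we have $\|S_r^l\psi_r-\gamma_r^l\|_2\le Ce^{-cl}$.
For $0\le r\le1$ we have
\[
\|S_r^l\psi_r-\gamma_r^l\|_2\le
Ce^{-clr^2}\big((1+|x_0|^2)(r^2+e^{-cl})+lr^\alpha+r^{\alpha-1}\big).
\]
\end{prp}

To pass from Theorem \ref{thm:gap} to powers of $S_r$, we use a weak form of Berger's
power inequality (see \cite{Pea}). We include the standard proof.

\begin{lem}\label{lem:Berger}
Let $S$ be a bounded operator on a complex Hilbert space with
$|\langle S\f,\f\rangle|\le w\|\f\|^2$ for all $\f$.
Then $\|S^l\|\le2w^l$ for all $l\ge1$.
\end{lem}

\begin{proof}
By scaling, it suffices to show that $\|S^l\|\le2$ when $w<1$.
For $|z|\le1$, the operator $1-zS$ has real part at least $1-w$.
So it is invertible, and $H(z)=\Re\big((1-zS)^{-1}\big)=\Re\sum_{j\ge0}z^jS^j$ is nonnegative.
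On the unit circle, $H(z)$ has mean $1$ and $\bar z^lH(z)$ has mean $S^l/2$.
Now integrate the inequality
$2|\langle H\f,\psi\rangle|\le\langle H\f,\f\rangle+\langle H\psi,\psi\rangle$
for unit vectors $\f,\psi$.
\end{proof}

Theorem \ref{thm:gap} therefore gives
\begin{equation}\label{eq:powers}
\|S_r^l\|\le2e^{-cl\min\{r^2,1\}}.
\end{equation}
On functions of small mean, one can do better.

\begin{lem}\label{lem:mean}
For $0\le r\le1$, $l\ge0$ and $\f\in L^2(S^{d-1})$,
\[
\|S_r^l\f\|_2\le Ce^{-clr^2}\Big(\Big|\int\f\Big|+(r+e^{-cl})\|\f\|_2\Big).
\]
\end{lem}

\begin{proof}
Constant functions are covered by \eqref{eq:powers}, so assume $\int\f=0$ and $\|\f\|_2=1$.
By \eqref{eq:PW}, we can choose $c$ so small that \eqref{eq:powers} holds and
$\|S_0^j\f\|_2\le Ce^{-2cj}$ for all $j$.
Also $\|S_r-S_0\|\le r\,\E[|v(X)|]\le r$.
In the identity
\[
S_r^l\f=S_0^l\f+\sum_{j=0}^{l-1}S_r^{l-1-j}(S_r-S_0)S_0^j\f ,
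\]
the first term has norm at most $Ce^{-clr^2}e^{-cl}$, and the $j$th summand has norm at most
$Cre^{-clr^2}e^{-cj}$.
\end{proof}

Next we construct an approximate eigenfunction by the usual device of solving a Poisson equation.

\begin{lem}\label{lem:eigen}
There is a bounded function $Q$ on $S^{d-1}$, depending only on the law of $X$, with the
following property.
For $0\le r\le1$, the functions $h=1+r^2Q$ and $\omega=S_rh-\gamma_rh$ satisfy
\[
\|\omega\|_2\le Cr^{\alpha-1}\qquad\text{and}\qquad\Big|\int\omega\Big|\le Cr^\alpha .
\]
\end{lem}

\begin{proof}
Write $v=v(X)$ and $\theta=\theta(X)$.
The quadratic form $Q_0(\xi)=\frac12(|\xi|^2/d-\E[\langle\xi,v\rangle^2])$ has mean zero on
the sphere.
Hence $Q=\sum_{j\ge0}S_0^jQ_0$ converges to a real quadratic form, and $S_0Q=Q-Q_0$.
Since $\cos t=1-t^2/2+O(|t|^\alpha)$ and $\alpha\le4$,
\begin{align*}
\Re S_rh(\xi)&=\E\big[\cos(r\langle\xi,v\rangle)(1+r^2Q(\theta^{-1}\xi))\big]\\
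&=1-\frac{r^2}2\E[\langle\xi,v\rangle^2]+r^2S_0Q(\xi)+O(r^\alpha)\\
&=1-\frac{r^2}{2d}+r^2Q(\xi)+O(r^\alpha)=\gamma_rh(\xi)+O(r^\alpha).
\end{align*}
The imaginary part
\[
\Im S_rh(\xi)=\E\big[\sin(r\langle\xi,v\rangle)(1+r^2Q(\theta^{-1}\xi))\big]
\]
is odd in $\xi$, so its mean is zero.
It is $O(r^{\alpha-1})$, because $\sin t=t+O(|t|^{\alpha-1})$ and $\E[v]=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prp:Fourier}]
For $r\ge1$, use \eqref{eq:powers}.
For $r\le1$, write
\[
S_r^l\psi_r-\gamma_r^l
=S_r^l(\psi_r-h)+\sum_{j=0}^{l-1}\gamma_r^{l-1-j}S_r^j\omega+\gamma_r^lr^2Q .
\]
We have $\|\psi_r-h\|_2\le C(1+|x_0|)r$ and $|\int(\psi_r-h)|\le C(1+|x_0|^2)r^2$.
By Lemma \ref{lem:mean}, the first term has norm at most
$Ce^{-clr^2}(1+|x_0|^2)(r^2+e^{-cl})$.
The last term obeys the same bound.
By Lemmas \ref{lem:mean} and \ref{lem:eigen}, the $j$th summand has norm at most
$Ce^{-clr^2}(r^\alpha+e^{-cj}r^{\alpha-1})$.
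Summing over $j$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:RW}]
We conclude as in \cite[Section 9]{LV}.
Let $\Delta$ be the difference of the characteristic functions of $Y_l$ and $\sqrt lZ$.
By Fourier inversion,
\[
\big|\E[f(Y_l)]-\E[f(\sqrt lZ)]\big|\le\int_{\R^d}|\wh f(-\xi)\Delta(\xi)|\,d\xi .
\]
On $|\xi|\le1$, use $|\wh f|\le\|f\|_1$, polar coordinates and Proposition \ref{prp:Fourier}.
Since $\int_0^\infty r^{\beta+d-1}e^{-clr^2}\,dr=O(l^{-(d+\beta)/2})$ for fixed $\beta\ge0$,
this region contributes at most
\[
C\big((1+|x_0|^2)l^{-\frac{d+2}2}+l^{-\frac{d+\alpha-2}2}\big)\|f\|_1 .
\]
By the Cauchy--Schwarz inequality, the region $|\xi|>1$ contributes at most
$\|f\|_{W^{2,(d+1)/2}}$ times
\[
\Big(\int_{|\xi|>1}\frac{|\Delta(\xi)|^2}{|\xi|^{d+1}}\,d\xi\Big)^{1/2}
\le Ce^{-cl}\Big(\int_1^\infty\frac{dr}{r^2}\Big)^{1/2}=Ce^{-cl}.\qedhere
\]
\end{proof}

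%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Self-similar measures}\label{sec:SS}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section $X,X_1,X_2,\ldots$ are independent similarities with the law $\eta$ of
Theorem \ref{thm:SS}.
Inequality \eqref{eq:PW} involves only rotation parts, so it still holds.
For a similarity $\kappa$, let $g(\kappa)$ be the isometry $x\mapsto\theta(\kappa)x+v(\kappa)$.
Following \cite[Section 10]{LV}, we look for a piece of a convolution power of $\eta$ on
which the contraction ratio is constant.

\begin{prp}\label{prp:piece}
There are an integer $L$ and numbers $q,\e\in(0,1)$, depending only on $d$, $l_0$ and $p$,
and a probability measure $\eta_1$ with $q\eta_1\le\eta^{*L}$, such that $\lambda$ is
constant on $\supp\eta_1$ and
\[
\Big\|\int\rho_r(g(\kappa))\,d\eta_1(\kappa)\Big\|\le1-\e
\]
for all $r\ge r_0$.
The threshold $r_0$ may depend on $\eta$.
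\end{prp}

We first show that the spectral gap survives conditioning on the ratio.

\begin{lem}\label{lem:ratio}
For every $\lambda_0>0$ and every $l=jl_0$ with $j\ge1$,
\[
\big\|\E\big[\mathbf 1_{\lambda(W_l)=\lambda_0}\,\cR(\theta(W_l))\big]\big\|_0\le(3/4)^{j/2}.
\]
\end{lem}

\begin{proof}
It suffices to prove the bound in each nontrivial irreducible representation $\pi$.
As $d\ge3$, the group $\SO(d)$ has no nontrivial characters, so $\dim\pi\ge2$.
For $t\in\R$, put $U_t=\E[\lambda(X)^{it}\pi(\theta(X))]$.
Then $U_t^l=\E[\lambda(W_l)^{it}\pi(\theta(W_l))]$.
For unit vectors $x,y$, inequality \eqref{eq:PW} for $\pi\otimes\bar\pi$ and Schur's
orthogonality relations give
\begin{align*}
|\langle U_t^{l_0}x,y\rangle|^2
&\le\E\big[|\langle\pi(\theta(W_{l_0}))x,y\rangle|^2\big]\\
&\le\frac14+\int|\langle\pi(k)x,y\rangle|^2\,dk=\frac14+\frac1{\dim\pi}\le\frac34 .
\end{align*}
Thus $\|U_t^l\|\le(3/4)^{j/2}$.
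Now average $\lambda_0^{-it}U_t^l$ over $t\in[0,R]$ and let $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prp:piece}]
The measure $\eta$ has at most $1/p$ atoms, so $\lambda(W_l)$ takes at most $(l+1)^{1/p}$ values.
Fix $l=jl_0$ with $(l+1)^{1/p}(3/4)^{j/2}\le1/2$.
Let $\eta_0$ be the law of $W_l$ conditioned on a most likely value of $\lambda(W_l)$.
Its atoms have mass at least $p^l$.
By Lemma \ref{lem:ratio}, its averaging operator $T_0$, defined as in \eqref{eq:T},
satisfies $\|T_0\|_0\le1/2$.

There is at most one point $x_*$ at which all the maps in $\supp\eta_0$ agree.
Indeed, if $y$ is the difference of two such points, then $\theta(\kappa)y$ does not depend
on $\kappa\in\supp\eta_0$, and so $|y|=|\int\theta(\kappa)y\,d\eta_0(\kappa)|\le|y|/2$.
Choose $\kappa_0\in\supp\eta$, with $\kappa_0(x_*)\ne x_*$ if $x_*$ exists, and put
\[
\eta_1=\tfrac12(\delta_{\kappa_0}*\eta_0+\eta_0*\delta_{\kappa_0}),
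\qquad L=l+1,\qquad q=p(l+1)^{-1/p}.
\]
Then $q\eta_1\le\eta^{*L}$, the ratio has a constant value $\lambda_1$ on $\supp\eta_1$,
and the averaging operator $T_1$ of $\eta_1$ satisfies $\|T_1\|_0\le1/2$.
The maps in $\supp\eta_1$ do not all agree at any point $x$, since that would force both
$x=x_*$ and $\kappa_0(x)=x_*$.
As $\kappa(x)=g(\kappa)(\lambda_1x)$, the same holds for the isometries $g(\kappa)$.

Let $G,G'$ be independent with law $g_*\eta_1$, and put $V=G^{-1}G'$.
We have just seen that no point is almost surely fixed by $V$.
Its averaging operator is $T_1^*T_1$, so we may take $A=2$.
Its atoms have mass at least $(p^l/2)^2$.
Hence, in coordinates where $V$ satisfies \eqref{eq:normal}, we have $|v(V)|\le2p^{-l}$
almost surely, and so $M\le2p^{-l}$.
Finally,
\[
\|\E[\rho_r(G)]\f\|_2^2=\langle\E[\rho_r(V)]\f,\f\rangle .
\]
Theorem \ref{thm:gap}, applied to $V$, gives the claim with $\e=c(d)p^{2l}$.
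The change of coordinates affects only $r_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:SS}]
Put $\f_r(\xi)=\wh\nu(r\xi)$ for $\xi\in S^{d-1}$.
Since $\nu=\int\kappa_*\nu\,d\eta^{*L}(\kappa)$,
\[
\f_r=\int\rho_r(g(\kappa))\f_{\lambda(\kappa)r}\,d\eta^{*L}(\kappa).
\]
Apply Proposition \ref{prp:piece} to the part $q\eta_1$ of this integral, and unitarity to the rest.
If all the ratios exceed $\bar\lambda$, we obtain
\[
\|\f_r\|_2\le(1-q\e)\sup_{\bar\lambda^Lr\le s\le r}\|\f_s\|_2\qquad\text{for }r\ge r_0 .
\]
Let $B=d+n+1$, and choose $\bar\lambda<1$ so that $\beta=(1-q\e)\bar\lambda^{-LB}<1$.
This choice depends only on $d$, $n$, $l_0$ and $p$.
For every $R>0$, the finite number $\Phi=\sup_{r\le R}r^B\|\f_r\|_2$ satisfies
$\Phi\le\max\{r_0^B,\beta\Phi\}$, and hence $\Phi\le r_0^B$.
Thus $\|\f_r\|_2\le(r_0/r)^{d+n+1}$ for all $r>0$.
It follows that $(1+|\xi|)^n\,\wh\nu(\xi)$ is integrable on $\R^d$, so $\nu$ has a density
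of class $C^n$.
\end{proof}

\end{document}
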